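\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cob}{\mathring{T}^*\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Polynomial multipliers and the transport of Wigner measures in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given that the high frequency energy of scalar waves in a bounded convex domain, with Dirichlet or Neumann boundary condition, is transported along the broken bicharacteristic flow, as stated by Akian, Alexandre and Bougacha. We first observe that a polynomial symbol which is invariant under reflection at the boundary yields a differential multiplier producing no boundary term. Weierstrass approximation then provides all the test functions that are needed. The proof uses no Gaussian beams, pseudo-differential calculus, changes of coordinates or boundary measures, and no assumption on the frequencies of the initial data.
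\end{abstract}

\section{Introduction}

This paper deals with the limit $\ep\to0$ in the mixed problem
\begin{subequations}\label{pb}
\begin{gather}
\partial_t^2u_\ep-\dv\big(c^2(x)\nabla u_\ep\big)=0\ \text{ in }[0,T]\times\Omega,\\
Bu_\ep=0\ \text{ on }[0,T]\times\partial\Omega,\\
u_\ep|_{t=0}=u^I_\ep,\quad \partial_tu_\ep|_{t=0}=v^I_\ep\ \text{ in }\Omega.
\end{gather}
\end{subequations}
Here $\Omega\subset\R^n$ is a smooth bounded domain with exterior normal $\nu$, and $Bu=u$ (Dirichlet) or $Bu=\partial_\nu u$ (Neumann). The speed $c\in C^\infty(\bar\Omega)$ is positive. We extend it to a smooth positive function on $\R^n$, constant at infinity. The data satisfy
\begin{equation}\label{H1}
(u^I_\ep,v^I_\ep)\text{ is bounded in }H^1(\Omega)\times L^2(\Omega).\tag{H1}
\end{equation}

The distribution of the energy in phase space is described by the Wigner transform. For vector valued $f,g\in L^2(\R^n)$ it reads
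\[
w_\ep(f,g)(x,\xi)=(2\pi)^{-n}\int_{\R^n}e^{-iv\cdot\xi}f\big(x+\tfrac\ep2v\big)\,g^*\big(x-\tfrac\ep2v\big)\,dv,\qquad w_\ep[f]=w_\ep(f,f).
\]
For bounded sequences, $w_\ep(f_\ep,g_\ep)$ and $w_\ep[f_\ep]$ converge as distributions, along a subsequence, to the Wigner measures $w(f_\ep,g_\ep)$ and $w[f_\ep]$; see \cite{GMMP,LP}. Functions on $\Omega$ are always extended by zero before these transforms are taken. The microlocal energy density of $u_\ep$ is
\[
\tfrac12w_\ep[\partial_tu_\ep(t)]+\tfrac12\sum_{j=1}^nw_\ep[c\,\partial_{x_j}u_\ep(t)],
\]
and its limit is denoted by $\E(u_\ep(t,\cdot))$.

Akian, Alexandre and Bougacha \cite{AAB} computed this limit under \eqref{H1} and three more hypotheses on the data. The first two are that $v_\ep^I$ and $\nabla u_\ep^I$ are $\ep$-oscillatory (H2) and that their Wigner measures give no mass to $\{\xi=0\}$ (H3). The last one is
\begin{equation}\label{H4}
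u^I_\ep\text{ and }v^I_\ep\text{ vanish outside a compact subset of }\Omega\text{ independent of }\ep.\tag{H4}
\end{equation}

To describe the geometry, set $h(x,\xi)=c(x)|\xi|$ and $\Cob=\Omega\times(\R^n\setminus\{0\})$. A broken bicharacteristic solves $\dot x=\partial_\xi h$, $\dot\xi=-\partial_xh$ inside $\Omega$. At the boundary, $\xi$ is replaced by $\mathcal R_x\xi=\xi-2(\xi\cdot\nu(x))\nu(x)$. In \cite{AAB} the domain is convex with respect to the rays and has no dead-end trajectory. We retain from this that
\begin{equation}\label{C}
\begin{gathered}
\text{broken bicharacteristics through points of }\Cob\text{ meet }\partial\Omega\text{ transversally,}\\
\text{and only finitely often in each bounded time interval.}
\end{gathered}\tag{C}
\end{equation}
They define the broken flow $\varphi_b^t$, $t\in\R$, which conserves $h$. Which of the two values it takes at a reflection time will not matter.

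The transport of Wigner measures along this flow has been established in several ways. The most common one goes back to G\'erard and Leichtnam \cite{GL}; see \cite{Burq,Miller,BDL,GSW}, and \cite{CR} for the Neumann condition. One flattens the boundary, attaches measures to the traces of the solution, and relates them to the interior measure by a pseudo-differential calculus adapted to the boundary. The shortest earlier argument we know is the symmetrization used for the Dirichlet condition by Gallagher and G\'erard \cite{GG}, and recently by Lafontaine and Laurent \cite{LL}. There the solution is reflected in geodesic normal coordinates. The resulting metric is only Lipschitz, and the measure must be followed across a hypersurface where the Hamiltonian field jumps. Both methods are local and are combined with a separate propagation result in the interior. Finally, the proof in \cite{AAB} approximates $u_\ep$ by a superposition of Gaussian beams and computes the Wigner transform of this superposition.

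Our approach is to test the equation against differential operators only, on the whole of $\Omega$ at once. Call a function $a(x,\xi)$ on $\bar\Omega\times\R^n$ \emph{specular} if
\[
a(x,\mathcal R_x\xi)=a(x,\xi)\quad\text{for }x\in\partial\Omega,\ \xi\in\R^n.
\]
A test function transported by $\varphi_b^t$ is specular. Convolution in $\xi$ with a radial polynomial keeps it specular and turns it into a polynomial in $\xi$. Specular polynomials are generated by $h^2$ and by the symbols of vector fields tangent to $\partial\Omega$, and such multipliers produce no boundary term under either boundary condition. One integration by parts therefore accounts for the interior propagation and all the reflections together. The same identity, with a first order multiplier, gives the only estimate needed near $\partial\Omega$.

Several ingredients are borrowed. The algebra generated by tangent vector fields is Melrose's \cite{Melrose}. Commuting its elements with the gradient inside the quadratic form, so as to cover the Neumann condition, is an idea we take from Vasy \cite{Vasy}. Reducing symbols to degree one in the normal frequency is standard in the works following \cite{GL}. The first order multiplier is of Rellich type \cite{Rellich}, and the polynomial kernel is Landau's \cite{Landau}. What we have not found in the literature is the use of specular polynomials to replace the microlocal analysis at the boundary. We obtain the main theorem of \cite{AAB}, without (H2) and (H3):

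\begin{theorem}\label{main}
Assume \eqref{H1}, \eqref{H4} and \eqref{C}, and let $\ep\to0$ along a sequence for which the measures $\E^\pm=\frac12w[v^I_\ep\pm ic|D|u^I_\ep]$ exist. Then for every $t\in[0,T]$ the microlocal energy density of $u_\ep$ converges in $\mathcal D'(\Cob)$, and
\[
\E(u_\ep(t,\cdot))=\tfrac12\Big(\E^+\circ(\varphi_b^{-t})^{-1}+\E^-\circ(\varphi_b^{t})^{-1}\Big)\quad\text{in }\Omega\times(\R^n\setminus\{0\}).
\]
\end{theorem}

Apart from textbook analysis, the proof quotes only the Sobolev estimates \eqref{ell} and the two basic properties (W1), (W2) of Wigner measures stated in Section \ref{s3}. No propagation result is assumed, even in the interior. On the other hand, the method gives no counterpart of the remainder estimates that come with the Gaussian beam construction.

Section \ref{s2} constructs the multipliers. In Section \ref{s3} we prove the transport property for spectrally localized solutions and deduce Theorem \ref{main}. Two routine verifications, on the flow and on the Wigner transform, are carried out in the Appendix, Section \ref{s4}.

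We use the following notation. The inner product of $L^2(\Omega)$, for scalar or vector functions, is $(\cdot,\cdot)$. It is linear in the first argument, and $\|\cdot\|$ is the associated norm. We write $D=-i\nabla$ and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. We fix a function $d\in C^\infty(\bar\Omega)$ which is positive in $\Omega$, equals the distance to $\partial\Omega$ near $\partial\Omega$, and whose gradient $N=\nabla d$ satisfies $|N|\le1$. (Compose the distance with a smooth function of slope in $[0,1]$ which is the identity near $0$ and soon becomes constant.) Constants never depend on $\ep\in(0,1]$, and the index $\ep$ is often dropped.

\section{Tool-box and construction of the multipliers}\label{s2}

\subsection{Differential operators and half-waves}

By a \emph{differential operator} we mean a finite sum $A=\sum_{\alpha,m\ge0}\ep^ma_{\alpha,m}(x)(\ep D)^\alpha$ with coefficients in $C^\infty(\bar\Omega)$, which may also depend smoothly on $t$. Its \emph{symbol} is the polynomial $a=\sum_\alpha a_{\alpha,0}(x)\xi^\alpha$. If $A,Q$ are scalar with symbols $a,q$, Leibniz' rule shows that $AQ$, $\frac i\ep[A,Q]$ and the formal adjoint $A^*$ are differential operators, with symbols $aq$, $\{a,q\}$ and $\bar a$.

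Let $V=H^1_0(\Omega)$ in the Dirichlet case and $V=H^1(\Omega)$ in the Neumann case. Let $G=c\,\ep D$, viewed as a closed operator from $L^2(\Omega)$ to $L^2(\Omega)^n$ with domain $V$. Let $L$ be the self-adjoint realization of $-\dv(c^2\nabla)$ with the boundary condition $B$, and set $\Lambda=\ep\sqrt L$. Then $\Lambda^2$ acts as a differential operator with symbol $h^2$, and
\begin{equation}\label{form}
(\Lambda^2f,g)=(Gf,Gg)\quad\text{for }f\in \operatorname{Dom}L,\ g\in V.
\end{equation}
We recall the elliptic and interpolation estimates \cite[Chapters 1 and 2]{LM}
\begin{equation}\label{ell}
\|f\|_{H^{2k}}\le C_k\big(\|L^kf\|+\|f\|\big),\qquad \|g\|_{H^k}^2\le C_k\|g\|\,\|g\|_{H^{2k}},
\end{equation}
valid for $f\in \operatorname{Dom}L^k$ and $g\in H^{2k}(\Omega)$.

Fix $r>0$. Denote by $E_\ep$ the span of the eigenfunctions of $\Lambda$ with eigenvalue at most $r$, and set
\[
K=\{(x,\xi)\in\bar\Omega\times\R^n:\ h(x,\xi)\le r\}.
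\]
By \eqref{ell}, $E_\ep\subset C^\infty(\bar\Omega)$, and every differential operator $A$ satisfies
\begin{equation}\label{bd}
\|Af\|\le C_A\|f\|\quad\text{for }f\in E_\ep.
\end{equation}
A \emph{half-wave} is a family $f_\ep(t)=e^{-it\Lambda/\ep}f_\ep(0)$, $t\in\R$, where $f_\ep(0)\in E_\ep$ is bounded in $L^2(\Omega)$. If $f$ is a half-wave, so is $\Lambda^jf$ for $j\ge0$.

\subsection{The multiplier identity}

A \emph{b-operator} is an element of the algebra generated by $\ep$, by $C^\infty(\bar\Omega)$, and by the operators $X\cdot\ep D$, where $X$ is a smooth real vector field with $X\cdot\nu=0$ on $\partial\Omega$. If $Q$ is a b-operator, so is $Q^*$, both preserve $V\cap C^\infty(\bar\Omega)$, and
\begin{equation}\label{adj}
(Qf,g)=(f,Q^*g)\quad\text{for all }f,g\in C^\infty(\bar\Omega).
\end{equation}
Indeed, these properties hold for the generators and pass to sums and products.

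\begin{lemma}\label{mult}
Set $J(Q;f,g)=(Q\Lambda f,g)+(Qf,\Lambda g)$. If $f,g$ are half-waves and $Q$ is a b-operator depending smoothly on $t$, then
\begin{equation}\label{id}
\frac d{dt}J(Q;f,g)=J(\partial_tQ;f,g)+\big(\tfrac i\ep[G,Q]f,Gg\big)+\big(Gf,\tfrac i\ep[G,Q^*]g\big).
\end{equation}
\end{lemma}

\begin{proof}
On differentiating, the two terms in $(Q\Lambda f,\Lambda g)$ cancel. There remains $J(\partial_tQ;f,g)$ plus $i/\ep$ times
\begin{align*}
(Qf,\Lambda^2g)-(Q\Lambda^2f,g)&=(GQf,Gg)-(Gf,GQ^*g)\\
&=([G,Q]f,Gg)-(Gf,[G,Q^*]g).
\end{align*}
The first equality follows from \eqref{adj} and \eqref{form}, since $Qf$ and $Q^*g$ lie in $V$. The second one uses $(QGf,Gg)=(Gf,Q^*Gg)$, which is \eqref{adj} again.
\end{proof}

\subsection{Specular symbols}

\begin{lemma}\label{alg}
Every real specular polynomial $a=\sum_\alpha a_\alpha(x)\xi^\alpha$ with smooth coefficients is a finite sum $\sum_jq_jh^{2j}$, where the $q_j$ are symbols of b-operators. If $a$ depends smoothly on $t$, these operators can be chosen smooth in $t$.
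\end{lemma}

\begin{proof}
Such sums form an algebra $\mathcal A$. Its elements are specular, because its generators are. Set $\sigma=N\cdot\xi$ and $\xi'=\xi-\sigma N$. The components of $\xi'$ are symbols of tangent vector fields, so they lie in $\mathcal A$, and so does
\[
\sigma^2=\frac{c^{-2}h^2-|\xi'|^2}{2-|N|^2}.
\]
Substituting $\xi=\xi'+\sigma N$, we see that every polynomial lies in $\mathcal A+\sigma\mathcal A$. If a real function $g$ vanishes on $\partial\Omega$, then $gN$ is tangent, so $g\sigma\in\mathcal A$ and hence $g\xi^\alpha\in\mathcal A$ for all $\alpha$.

Now write $a=p+\sigma p'$ with real $p,p'\in\mathcal A$. For $x\in\partial\Omega$, the polynomial $a-p=\sigma p'$ is both even and odd under $\mathcal R_x$. Its coefficients therefore vanish on $\partial\Omega$, and $a-p\in\mathcal A$. Every step preserves smoothness in $t$.
\end{proof}

\begin{lemma}\label{approx}
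Let $I$ be a compact interval and let $a\in C^\infty(I\times\bar\Omega\times\R^n)$ be real, specular and compactly supported. There are real specular polynomials $a_k$ in $\xi$, with coefficients in $C^\infty(I\times\bar\Omega)$, such that $a_k\to a$ in $C^1(I\times K)$ and $a_k(t,x,\cdot)=0$ whenever $a(t,x,\cdot)=0$.
\end{lemma}

\begin{proof}
Choose $\rho$ such that $|\xi|<\rho/2$ on $K$ and on $\supp a$. Let $P_k(\eta)=\gamma_k(\rho^2-|\eta|^2)^k$, where $\gamma_k$ is such that $\int_{|\eta|<\rho}P_k=1$, and set
\[
a_k(t,x,\xi)=\int_{\R^n}P_k(\xi-\eta)\,a(t,x,\eta)\,d\eta.
\]
This polynomial is specular, since $P_k$ is radial and $\mathcal R_x$ is orthogonal. For $|\xi|<\rho/2$ it is the convolution of $a$ with the approximate identity $P_k\mathbf 1_{|\eta|<\rho}$, which gives the convergence.
\end{proof}

\section{Wigner transforms and measures}\label{s3}

Whenever Wigner measures occur, we tacitly pass to a subsequence along which they all exist. Let $f_\ep,g_\ep,F_\ep$ be bounded in $L^2(\R^n)$. The next two facts are classical \cite[Section 1]{GMMP}.
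\begin{itemize}
\item[(W1)] $w[f]$ is a nonnegative hermitian matrix of measures, and $w(g,f)=w(f,g)^*$. For scalar sequences, the total variation of $w(f,g)$ is at most $\sup_\ep\|f_\ep\|_{L^2}\,\sup_\ep\|g_\ep\|_{L^2}$.
\item[(W2)] If $f_\ep,g_\ep$ are scalar and supported in a fixed compact set, and $\ep Df_\ep$, $\ep Dg_\ep$ are bounded in $L^2(\R^n)$, then $\int f_\ep\bar g_\ep\,dx\to w(f,g)(\R^{2n})$.
\end{itemize}
The following rules are also standard. They are proved in Section \ref{rules}, in the local form that we need.
\begin{itemize}
\item[(W3)] Let $A$ be a matrix of differential operators with smooth coefficients in an open set $O$, with symbol $a$. If $F_\ep=Af_\ep$ in $\mathcal D'(O)$, then $w(F,g)=a\,w(f,g)$ in $O\times\R^n$.
\item[(W4)] $w(D_j|D|^{-1}f,g)=\xi_j|\xi|^{-1}w(f,g)$ in $\{\xi\ne0\}$.
\end{itemize}
By (W3) with $A=0$, Wigner measures of functions on $\Omega$ are carried by $\bar\Omega\times\R^n$.

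\subsection{The boundary layer}

Extension by zero does not commute with differentiation. The next two lemmas show that this is harmless at almost every time.

\begin{lemma}\label{layer}
For every half-wave $f$ and every compact interval $I$,
\[
\int_I\|f_\ep(t)\|^2_{L^2(d<\ep)}\,dt\to0\quad\text{as }\ep\to0.
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\psi=\delta(1-e^{-d/\delta})$. Then $0\le\psi\le\delta$ and $\psi=0$ on $\partial\Omega$, so $Q=\psi N\cdot\ep D$ is a b-operator. Both $\frac i\ep[G,Q]$ and $\frac i\ep[G,Q^*]$ have the symbol
\[
\{c\xi,\psi N\cdot\xi\}=c\,e^{-d/\delta}(N\cdot\xi)N+\psi\{c\xi,N\cdot\xi\}.
\]
We integrate \eqref{id} over $I$, with $g=f$. By \eqref{bd}, the terms containing the factor $\psi$, including $J(Q;f,f)$, are $O(\delta)$. Hence
\begin{equation}\label{vir}
\int_I\int_\Omega c^2e^{-d/\delta}|N\cdot\ep Df|^2\,dx\,dt\le C\delta+C_\delta\,\ep,
\end{equation}
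with $C$ independent of $\delta$. Next, the field $\ep(e^{-d/\delta}-e^{-d/\ep})|f|^2N$ vanishes on $\partial\Omega$, so its divergence has integral zero. For $\ep\le\delta$ this gives
\[
\int_\Omega e^{-d/\ep}|N|^2|f|^2\,dx\le2\int_\Omega e^{-d/\delta}|f|\,|N\cdot\ep Df|\,dx+C_\delta\,\ep.
\]
For small $\ep$ we have $e^{-d/\ep}|N|^2\ge e^{-1}$ on $\{d<\ep\}$. By \eqref{vir} and the Cauchy--Schwarz inequality, the upper limit of the quantity in the statement is $O(\sqrt\delta)$. Now let $\delta\to0$.
\end{proof}

\begin{lemma}\label{mom}
Let $f_\ep\in E_\ep$ be bounded in $L^2(\Omega)$, with Wigner measure $\mu$. Let $A,Q$ be scalar differential operators with symbols $a,q$. Assume that
\[
\text{\rm(i)}\ \ \|f_\ep\|_{L^2(d<\ep)}\to0,\qquad\text{or}\qquad\text{\rm(ii)}\ \ a=0\text{ for }x\text{ near }\partial\Omega.
\]
Then $a\mu$ is carried by $K$, and for all integers $j,l\ge0$
\begin{equation}\label{lim}
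(A\Lambda^jf_\ep,Q\Lambda^lf_\ep)\to\int a\,\bar q\,h^{j+l}\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
First let $j=l=0$. Take $\chi\in C^\infty(\R)$ equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and set $\tilde f=\chi(d/\ep)f\in C_0^\infty(\Omega)$. By \eqref{bd}, each $(\ep D)^\alpha\tilde f$ is bounded in $L^2(\R^n)$. After extending the coefficients of $A$ and $Q$ smoothly, we may apply (W2), and (W3) with $O=\R^n$, to get
\[
(A\tilde f,Q\tilde f)\to\int a\,\bar q\,dw[\tilde f].
\]
In case (i), $\|f-\tilde f\|\to0$. Thus $w[\tilde f]=\mu$, and $\|(\ep D)^\alpha(f-\tilde f)\|\to0$ for all $\alpha$ by the interpolation estimate in \eqref{ell}. In case (ii), $f=\tilde f$ on $\{d>\ep\}$, so $w[\tilde f]=\mu$ over $\Omega$, while $Af$ and $A\tilde f$ are $O(\ep)$ in $L^2(d<\ep)$. In both cases $(Af,Qf)-(A\tilde f,Q\tilde f)\to0$ and $a\,w[\tilde f]=a\mu$, which proves \eqref{lim}.

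This also covers even $j$ and $l$, since $\Lambda^2$ is a differential operator. In particular, by \eqref{bd},
\[
\int|a|^2h^{4k}\,d\mu=\lim\|A\Lambda^{2k}f\|^2\le Cr^{4k}
\]
with $C$ independent of $k$, so $a\mu$ is carried by $K$. For odd exponents, approximate $\lambda^j$ and $\lambda^l$ uniformly on $[0,r]$ by even polynomials. By \eqref{bd}, the error on the left of \eqref{lim} is small uniformly in $\ep$. The error on the right is small because $h\le r$ on $K$.
\end{proof}

\subsection{Wigner measures for half-waves}

\begin{proposition}\label{half}
Let $f$ be a half-wave such that $f_\ep(0)\to0$ in $L^2$ on a fixed neighborhood of $\partial\Omega$. Let $t_1\in\R$, $\mu_0=w[f(0)]$ and $\mu_1=w[f(t_1)]$. Then
\[
\int\phi\,d\mu_1=\int_{\Cob}\phi\circ\varphi_b^{t_1}\,d\mu_0\quad\text{for all }\phi\in C_0^\infty(\Cob,\R).
\]
\end{proposition}

\begin{proof}
Let $I$ be the segment with endpoints $0$ and $t_1$. By Lemma \ref{flow} of the Appendix, $\frac{\phi}{2h}\circ\varphi_b^{t_1-t}$ extends to a smooth, specular, compactly supported function $a$ on $I\times\bar\Omega\times\R^n$, which satisfies $2h\,\partial_ta+\{h^2,a\}=0$. Let $a_k$ be the polynomials of Lemma \ref{approx}. Then
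\[
\eta_k:=\sup_{I\times K}\big|2h\,\partial_ta_k+\{h^2,a_k\}\big|\to0\quad\text{as }k\to\infty.
\]
By Lemma \ref{layer}, we may pass to a subsequence along which $f_\ep(t)$ satisfies condition (i) of Lemma \ref{mom} for almost every $t\in I$.

Fix $k$. By Lemma \ref{alg}, $a_k=\sum_jq_jh^{2j}$, where $q_j$ is the symbol of a b-operator $Q_j$. The operator $A=\sum_jQ_j\Lambda^{2j}$ has symbol $a_k$. Set
\[
J_\ep(t)=J(A;f,f)=\sum_jJ(Q_j;\Lambda^{2j}f,f).
\]
The derivative $J_\ep'$ is given by Lemma \ref{mult}, and by \eqref{bd} it is bounded uniformly in $\ep$ and $t\in I$.

Let $t$ be a time at which (i) holds. Along any subsequence for which $f_\ep(t)$ has a Wigner measure $\mu$, Lemma \ref{mom} applies to each term of \eqref{id} and yields
\[
J_\ep'(t)\to\sum_j\int_Kh^{2j}\big(2h\,\partial_tq_j+2c\xi\cdot\{c\xi,q_j\}\big)\,d\mu
=\int_K\big(2h\,\partial_ta_k+\{h^2,a_k\}\big)\,d\mu.
\]
Hence $\limsup_\ep|J_\ep'(t)|\le C\eta_k$, where $C=\sup_\ep\|f_\ep(0)\|^2$. By Fatou's lemma,
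\[
\limsup_{\ep\to0}|J_\ep(t_1)-J_\ep(0)|\le C|t_1|\,\eta_k.
\]
Lemma \ref{mom} also applies at both endpoints. At $t=0$, (i) holds by assumption. At $t=t_1$, (ii) holds because $a_k(t_1)$ vanishes for $x$ near $\partial\Omega$, as $\phi$ does. Therefore
\[
\Big|\int2h\,a_k(t_1)\,d\mu_1-\int2h\,a_k(0)\,d\mu_0\Big|\le C|t_1|\,\eta_k.
\]
By the same lemma, $\mu_0$ and the restriction of $\mu_1$ to $\Omega\times\R^n$ are carried by $K$, so we may let $k\to\infty$. Since $h$ is conserved by the flow and $\mu_0$ has no mass over $\partial\Omega$, this gives the result.
\end{proof}

\subsection{Proof of the main Theorem}

It remains to split $u_\ep$ into half-waves. Consider on $L^2(\Omega)^{1+n}$ the self-adjoint operator $S$, with domain $V\times\operatorname{Dom}G^*$, and its symbol $s$:
\[
S=\begin{pmatrix}0&G^*\\G&0\end{pmatrix},\qquad s(x,\xi)=c(x)\begin{pmatrix}0&\xi^T\\\xi&0\end{pmatrix}.
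\]
Here $G^*$ is the Hilbert space adjoint of $G$. Spectral cut-offs are handled by the usual reduction to resolvents.

\begin{lemma}\label{cut}
Let $\theta$ be continuous on $\R$ and vanish at infinity. For all sequences $U_\ep$, $g_\ep$ bounded in $L^2$ and all $\chi\in C_0^\infty(\Omega)$,
\[
w(\theta(S)U,g)=\theta(s)\,w(U,g)\ \text{ in }\Omega\times\R^n,\qquad\|[\theta(S),\chi]\|_{L^2\to L^2}\to0.
\]
\end{lemma}

\begin{proof}
The functions $\theta$ with these two properties form an algebra. It is closed under uniform limits, by (W1) and $\|\theta(S)\|\le\sup|\theta|$. By the Stone--Weierstrass theorem it suffices to treat $\theta(\lambda)=(\lambda\pm i)^{-1}$. The first property then follows from (W3) applied to $U=(S\pm i)\theta(S)U$. The second one follows from $[\theta(S),\chi]=-\theta(S)[S,\chi]\theta(S)$, since $\chi$ preserves the domain of $S$ and $[S,\chi]$ is multiplication by a matrix of size $O(\ep)$.
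\end{proof}

Fix $t\in[0,T]$ and $\phi\in C_0^\infty(\Cob,\R)$. It suffices to show that every subsequence has a further subsequence along which the formula of Theorem \ref{main}, tested on $\phi$, holds. We may thus keep our convention on extractions.

\medskip\noindent\textbf{Step 1. Splitting of the energy.}
By \eqref{H1} and conservation of energy, $U(t)=(\partial_tu_\ep(t),c\nabla u_\ep(t))$ is bounded in $L^2(\Omega)^{1+n}$. For $\xi\ne0$ set
\[
\omega=\xi/|\xi|,\qquad\ell_\pm=(1,\pm\omega)\in\R^{1+n},\qquad m_t^\pm=\ell_\pm^T\,w[U(t)]\,\ell_\pm.
\]
Since $\nabla u$ is curl free, (W3) gives $\xi_j\,w(c\,\partial_{x_k}u,g)=\xi_k\,w(c\,\partial_{x_j}u,g)$ over $\Omega$. So in $\Cob$ we have $w[c\nabla u]=\omega\omega^Tw[c\nabla u]$, whence $\Tr w[c\nabla u]=\omega^Tw[c\nabla u]\,\omega$. The cross terms cancel in $m_t^++m_t^-$, and we find
\begin{equation}\label{split}
\E(u_\ep(t,\cdot))=\tfrac12\Tr w[U(t)]=\tfrac14(m_t^++m_t^-)\quad\text{in }\Cob.
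\end{equation}
By \eqref{H4}, extension by zero commutes with differentiation for $u^I_\ep$. Since $i|D|=\sum_jD_j|D|^{-1}\partial_{x_j}$, rules (W3) and (W4) give
\begin{equation}\label{init}
m_0^\pm=w[v^I_\ep\pm ic|D|u^I_\ep]=2\E^\pm\quad\text{in }\{\xi\ne0\}.
\end{equation}

\medskip\noindent\textbf{Step 2. The two half-waves.}
Choose $r>0$ and a real $\theta\in C_0^\infty((0,r))$ equal to $1$ on $h(\supp\phi)$, and set
\[
f^\pm(t)=\theta(\Lambda)\big(\partial_tu_\ep(t)\pm i\sqrt L\,u_\ep(t)\big).
\]
By \eqref{pb}, $f^\pm(t)=e^{\pm it\Lambda/\ep}f^\pm(0)$. Thus $t\mapsto f^-(t)$ and $t\mapsto f^+(-t)$ are half-waves.

We claim that $f^\pm$ is the first component of $2\theta(\pm S)U$. Expanding in eigenfunctions, it is enough to check this when $\partial_tu=\alpha e$ and $u=\beta e$, with $\Lambda e=\lambda e$. If $\lambda=0$, then $SU=0$ and both quantities vanish. If $\lambda>0$, the vectors $(e,\pm Ge/\lambda)$ are eigenvectors of $S$ with eigenvalues $\pm\lambda$, and the claim follows from
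\[
U=\sum_\pm\tfrac12\big(\alpha\pm i\beta\lambda/\ep\big)\,(e,\pm Ge/\lambda).
\]

The nonzero eigenvalues of $s$ are $\pm h$, with eigenvectors $\ell_\pm$ of squared length $2$. The first row of $2\theta(\pm s)$ is therefore $\theta(h)\ell_\pm^T$. Applying Lemma \ref{cut} to both arguments of the Wigner measure, we get
\begin{equation}\label{ident}
w[f^\pm(t)]=\theta(h)^2m_t^\pm,\qquad w[f^\pm(0)]=\theta(h)^2m_0^\pm\quad\text{in }\Cob.
\end{equation}
By \eqref{H4}, there is $\chi\in C_0^\infty(\Omega)$ such that $U(0)=\chi U(0)$ for all $\ep$. Lemma \ref{cut} then gives
\[
(1-\chi)\,\theta(\pm S)U(0)=[\theta(\pm S),\chi]\,U(0)\to0\quad\text{in }L^2(\Omega).
\]
So both half-waves satisfy the hypothesis of Proposition \ref{half}.

\medskip\noindent\textbf{Step 3. Conclusion.}
We apply Proposition \ref{half} to the half-wave with initial value $f^\pm(0)$, with $t_1=\mp t$. We have $\theta(h)=1$ wherever $\phi$ or $\phi\circ\varphi_b^{\mp t}$ is nonzero, so \eqref{ident} and \eqref{init} yield
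\[
\int\phi\,dm_t^\pm=\int_{\Cob}\phi\circ\varphi_b^{\mp t}\,dm_0^\pm=2\int_{\Cob}\phi\circ\varphi_b^{\mp t}\,d\E^\pm.
\]
Together with \eqref{split}, this proves Theorem \ref{main}.\qed

\begin{remark}
The theorem also holds for the condition $\partial_\nu u+\kappa u=0$, with $\kappa$ smooth and real. Choose a smooth real field $Y$ with $Y\cdot\nu=\kappa$, and take $G=-i\ep c(\nabla+Y)$ on $H^1(\Omega)$, which has the same symbol as before. Then $L=\ep^{-2}G^*G$ carries the required boundary condition and equals $-\dv(c^2\nabla)$ plus a smooth potential. Let $\tilde u_\ep$ solve $\partial_t^2\tilde u+L\tilde u=0$ with the given data, and set $U=(\partial_t\tilde u,c(\nabla+Y)\tilde u)$. By Duhamel's formula and the compactness of $H^1(\Omega)\subset L^2(\Omega)$, the difference between $U(t)$ and $(\partial_tu_\ep(t),c\nabla u_\ep(t))$ is relatively compact in $L^2$. It therefore does not affect Wigner measures in $\{\xi\ne0\}$. So \eqref{split} and \eqref{init} remain true, and Steps 2 and 3 apply to $\tilde u_\ep$.
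\end{remark}

\section{Appendix}\label{s4}

\subsection{Test functions transported by the broken flow}

Once the flow is defined, the following lemma is the only place where \eqref{C} is used.

\begin{lemma}\label{flow}
Let $\phi\in C_0^\infty(\Cob)$. The function $b(t,z)=\phi(\varphi_b^tz)$ extends to a smooth specular function on $\R\times\bar\Omega\times\R^n$. It vanishes where $h\notin h(\supp\phi)$, and satisfies $\partial_tb=\{h,b\}$ for $\xi\neq0$.
\end{lemma}

\begin{proof}
Let $M$ be the union of $\Cob$ and of the points $(x,\xi)$ with $x\in\partial\Omega$ and $\xi\cdot\nu(x)\ne0$. It is relatively open in $\bar\Omega\times\R^n$. Each point of $M$ starts exactly one broken bicharacteristic, and at the boundary $(x,\xi)$ and $(x,\mathcal R_x\xi)$ start the same one. Since $\phi$ vanishes over $\partial\Omega$, the formula defines a specular function $b$ on $\R\times M$.

We check smoothness near $(t_0,z_0)\in\R\times M$. Suppose first that $z_0\in\Cob$. By \eqref{C} and the implicit function theorem, the successive reflection times and points are smooth functions of $z$ near $z_0$. If $\varphi_b^{t_0}z_0\in\Cob$, then $\varphi_b^tz$ is smooth near $(t_0,z_0)$. Otherwise $\varphi_b^tz$ stays close to the boundary, and $b=0$ near $(t_0,z_0)$.

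Suppose now that $z_0$ lies over $\partial\Omega$. Let $\varphi_0^\tau$ be the unbroken flow of $h$. Fix a small $\tau\neq0$, with the sign for which the ray from $z_0$ enters $\Omega$. By transversality,
\[
b(t,z)=b(t-\tau,\varphi_0^\tau z)
\]
for all $z\in M$ near $z_0$, and we are back to the first case. At interior points the same relation holds for all small $\tau$. Differentiating it at $\tau=0$ gives $\partial_tb=\{h,b\}$.

Finally, let $T_0>0$ and $y_0\in\supp\phi$. Choose $T_1\ge T_0$ such that $\pm T_1$ are not reflection times for $y_0$. For $y$ in a small compact neighborhood of $y_0$, the trajectory of $y$ over $[-T_1,T_1]$ consists of a fixed number of closed arcs in $M$, depending continuously on $y$. These trajectories fill a compact subset of $M$. Finitely many such neighborhoods cover $\supp\phi$, so for $|t|\le T_0$ the function $b(t,\cdot)$ vanishes outside a fixed compact subset of $M$. Its extension by zero to $\bar\Omega\times\R^n$ is therefore smooth. The assertion on the support follows from the conservation of $h$.
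\end{proof}

\subsection{Rules for the Wigner transform}\label{rules}

We prove (W3) and (W4). Let $\phi\in C_0^\infty(\R^{2n})$, let $Z$ be the projection of its support on the $x$ variable, and let $\hat\phi(x,v)=\int e^{-iv\cdot\xi}\phi(x,\xi)\,d\xi$. Then
\[
\langle w_\ep(f,g),\phi\rangle=(2\pi)^{-n}\iint\hat\phi(x,v)\,f\big(x+\tfrac\ep2v\big)\,g^*\big(x-\tfrac\ep2v\big)\,dx\,dv.
\]
If $b$ is bounded on $\R^n$ and smooth near $Z$, then $|b(x+\frac\ep2v)-b(x)|\le C\ep|v|$ for $x\in Z$ and $v\in\R^n$. The Cauchy--Schwarz inequality in $x$ gives
\begin{equation}\label{prod}
\big|\langle w_\ep(bf,g)-b\,w_\ep(f,g),\phi\rangle\big|\le C\ep\,\|f\|_{L^2}\|g\|_{L^2}\int|v|\sup_x|\hat\phi(x,v)|\,dv.
\end{equation}

For (W3), suppose that $Z\subset O$, and take $\chi\in C_0^\infty(O)$ equal to $1$ near $Z$. By Leibniz' rule,
\[
\chi F=\sum_{\alpha,m}\ep^m(\ep D)^\alpha(b_{\alpha,m}f),\qquad b_{\alpha,m}\in C_0^\infty(O),\quad b_{\alpha,0}=\chi a_{\alpha,0}.
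\]
The rule now follows from \eqref{prod} and from the identity between tempered distributions
\[
w_\ep(\ep D_jf,g)=\big(\xi_j+\tfrac\ep2D_{x_j}\big)w_\ep(f,g).
\]

For (W4), let $\mathcal F_\ep f(\xi)=(2\pi\ep)^{-n/2}\int e^{-ix\cdot\xi/\ep}f(x)\,dx$. This map is unitary, and $w_\ep(f,g)(x,\xi)=w_\ep(\mathcal F_\ep f,\mathcal F_\ep g)(\xi,-x)$. It suffices to apply \eqref{prod} to $\mathcal F_\ep f$ and $\mathcal F_\ep g$, with $b(\xi)=\xi_j/|\xi|$.\qed

\end{document}
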